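\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Number of Primitive Partition Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal zero-sum sequences, partition identities, Graver bases, rational normal curve}
\subjclass[2020]{11B30, 11P82, 13P10}

\begin{abstract}
An identity $a_1+\ldots+a_k=b_1+\ldots+b_l$ with parts in $[1,n]$ is primitive if it has no proper subidentity. The identities which are primitive among those with $k=l$ form the Graver basis of a rational normal curve. Let $p_r(n)$ be the number of partitions of $n$ into parts of $r$ colours. We prove that the Graver basis of the rational normal curve of degree $n$ has $(\frac14+o(1))p_4(n)$ elements, and that there are $(\frac12+o(1))p_3(n)$ primitive partition identities with parts in $[1,n]$. In both cases we describe almost all of the identities explicitly.
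\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $n\in\mathbb N$ and $D\in\{1,2\}$. We set $v(i)=i$ if $D=1$ and $v(i)=(1,i)$ if $D=2$, and
\[
X=\{\pm v(i)\mid i\in[0,n]\}\setminus\{0\}\subset\Z^D .
\]
We call $v(i)$ the \emph{positive} and $-v(i)$ the \emph{negative} element at \emph{position} $i$. Let $\mathsf G_D(n)$ be the number of pairs $\{S,-S\}$, where $S$ is a minimal zero-sum sequence over $X$ of length at least three. Moving the negative terms to the other side, we see that $\mathsf G_1(n)$ counts the \emph{primitive partition identities}
\[
a_1+\ldots+a_k=b_1+\ldots+b_l
\]
with parts in $[1,n]$. Similarly, $\mathsf G_2(n)$ counts the \emph{homogeneous} primitive partition identities with parts in $[0,n]$, where the identity and its subidentities are required to have $k=l$.

These identities were studied systematically by Diaconis, Graham and Sturmfels (\cite{DGS}, see also \cite[Chapter 6]{St}). For $D=1$ they form the Graver basis of the matrix $(1,2,\ldots,n)$, a test set for knapsack problems. For $D=2$ they form the Graver basis of the rational normal curve of degree $n$. Sharp bounds for their length are due to Lambert \cite{La} and to \cite{DGS}, and the theory was extended to scrolls in \cite{Pe,BHP}.

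Much less is known about their number. Both sequences have been tabulated, the first as far as $\mathsf G_1(27)=16536803$ (see \cite{DGS,HKW} and the entries A089040 and A007343 of the OEIS), but we know of no asymptotic formula for either of them. The closest results concern other problems. Dixmier, Erd\H os and Nicolas \cite{DEN} gave lower bounds for the number of minimal zero-sum sequences over a cyclic group. Nguyen and Vu \cite{NV} found the logarithm of the number of zero-sum free subsets of $\Z/p\Z$ asymptotically. Recently, Wang and Yang \cite{WY} obtained an asymptotic formula for the number of admissible sets.

In this paper we solve the asymptotic counting problem for both values of $D$. Throughout, $r=D+2$, and $p_r(n)$ is the coefficient of $q^n$ in $P(q)^r$, where $P(q)=\prod_{j\ge1}(1-q^j)^{-1}$.

A \emph{stack} is a list $\lambda$ of integers $\lambda_1\ge\ldots\ge\lambda_{l+1}>\lambda_{l+2}\ge\ldots\ge\lambda_{2l+1}\ge\lambda_{2l+2}=0$ with $l\ge0$. Its size is $|\lambda|=\sum_{i\le l+1}\lambda_i-\sum_{i>l+1}\lambda_i$. We attach to it the sequence
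\[
S'(\lambda)=\prod_{i=1}^{l+1}\big(-v(n-\lambda_i)\big)\prod_{i=l+2}^{2l+1}v(n-\lambda_i).
\]
If $D=2$ and $\mu$ is a stack with parameter $m$ in place of $l$, we set
\[
S''(\mu)=\prod_{i=1}^{m+1}v(\mu_i)\prod_{i=m+2}^{2m+1}\big(-v(\mu_i)\big).
\]
If $D=1$, we let $\mu$ be an ordinary partition and set $S''(\mu)=\prod_iv(\mu_i)$. The sequence $S'(\lambda)S''(\mu)$ is called \emph{standard} if $|\lambda|+|\mu|=n$ and all entries of $\lambda$ and $\mu$ are less than $n/2$.

Our results are a construction, a structure theorem and the asymptotic formula.

\begin{theorem}\label{standard}
Every standard sequence is a minimal zero-sum sequence, and the number of standard sequences is $(2^{-D}+o(1))\,p_r(n)$.
\end{theorem}

\begin{theorem}\label{structure}
Let $n$ be large, $\eps=n^{-0.01}$, and let $S$ be a minimal zero-sum sequence over $X$ with $|\supp(S)|\ge n^{0.49}$. Then $S=TE$, where one of the following holds.
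\begin{enumerate}
\item[(a)] We have $|E|\le n^{0.48}$, and there are $g\in[1,n]$ and $c\in[0,n]$, with $c=0$ if $D=1$, such that the positions $i$ of the terms of $T$ satisfy $i\equiv c\pmod g$ and $\sum|i-c|\le1.1gn$.

\item[(b)] We have $1\le|E|\le n^{0.465}$, and there are $b\in[1,n]$ and linear forms $\alpha\colon\Z^D\to\Z$ and $\varphi\colon\R^D\to\R$, say
\[
\alpha(v(i))=ai+a'\quad\text{and}\quad\varphi(v(i))=\tau i/n+\tau',
\]
with $\gcd(a,b)=1$, $|\tau|\le1$ and $|\varphi|\le(1+|\tau|)/2$ on $X$. Every term $x$ of $T$ can be given an integer \emph{level} $j\equiv\alpha(x)\pmod b$ such that the numbers $F=j+\varphi(x)$ satisfy
\[
\sum|F|\le(1+O(\eps))\,b\quad\text{and}\quad\sum_{F<0}|F|=O(\eps b).
\]
Moreover, $|\tau|\ge3/4$ or $b\ge n^{0.47}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
For all but $o(p_r(n))$ minimal zero-sum sequences $S$ over $X$, either $S$ or $-S$ is standard. Consequently,
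\[
\mathsf G_2(n)\sim\frac{p_4(n)}4\sim\frac{e^{\pi\sqrt{8n/3}}}{4\sqrt2\cdot6^{5/4}\,n^{7/4}}
\qquad\text{and}\qquad
\mathsf G_1(n)\sim\frac{p_3(n)}2\sim\frac{e^{\pi\sqrt{2n}}}{16\sqrt2\,n^{3/2}} .
\]
\end{theorem}

Section \ref{s2} fixes the notation and contains the proof of Theorem \ref{standard}. Theorem \ref{structure} is derived in Section \ref{s3} from the structure theorem for subset sums of Conlon, Fox and Pham \cite{CFP}. Theorem \ref{main} is proved in Section \ref{s4}, and Section \ref{s5} lists some remaining questions.

\section{Notations and Proof of Theorem \ref{standard}}\label{s2}

A \emph{sequence} is a finite multiset, written multiplicatively. We denote its length, sum and support by $|S|$, $\sigma(S)$ and $\supp(S)$, and $\Sigma(S)$ is the set of sums of its subsequences. A sequence is \emph{zero-sum free} if no nonempty subsequence has sum zero. It is a \emph{minimal zero-sum sequence} if it is nonempty, has sum zero, and its proper subsequences are zero-sum free. Equal terms are regarded as distinguishable when lifts or levels are assigned to them. Intervals for integer variables consist of integers. We assume that $n$ is large, and all implied constants are absolute.

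Let $Q$ be the convex hull of $X$, so that $|LQ\cap\Z^D|\ll L^Dn$ for $L\ge1$. We use the Steinitz lemma \cite{GS} in the following form: if some vectors and their sum lie in a symmetric convex body $B\subset\R^D$, then they can be ordered so that all partial sums lie in $O(1)B$. In particular, a minimal zero-sum sequence over $X$ has length $O(n)$.

We set $t=\pi\sqrt{r/(6n)}$. The theorem of Meinardus \cite[Chapter 6]{An} gives
\begin{equation}\label{pr}
p_r(n)\sim\frac1{\sqrt2}\Big(\frac r{24}\Big)^{(r+1)/4}n^{-(r+3)/4}e^{\pi\sqrt{2rn/3}},
\end{equation}
and it shows that the coefficient $a(n)$ of $q^n$ in $(1-q)^DP(q)^r$ satisfies $a(n)\sim t^Dp_r(n)$. Formula \eqref{pr} also holds for $p=p_1$. Since $P(e^{-t})\sim\sqrt{t/2\pi}\,e^{\pi^2/6t}$, we obtain for $q=e^{-t}$ that
\begin{equation}\label{local}
q^{-n}P(q)^{r-1}\max_{m\ge0}p(m)q^m\ll p_r(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{standard}]
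Let $S=S'(\lambda)S''(\mu)$ be standard. Its sum is zero because $|\lambda|+|\mu|=n$. Minimality holds for the same reason as for sequences of index one over a cyclic group. Choose a real $y_1$ with $\lambda_{l+2}<y_1<\lambda_{l+1}$. Choose $y_2$ with $\mu_{m+2}<y_2<\mu_{m+1}$ if $D=2$, and let $y_2=0$ if $D=1$. Set $N=n-y_1-y_2>0$, and define a linear form by $\chi(v(i))=(i-y_2)/N$. Modulo $1$, the values of $\chi$ on the terms of $S$ are the positive numbers $|\lambda_i-y_1|/N$ and $|\mu_i-y_2|/N$. Their sum is $(|\lambda|-y_1+|\mu|-y_2)/N=1$, so no nonempty proper subsequence has sum zero.

For a stack, put $d_i=\lambda_i-\lambda_{i+1}$. Then $|\lambda|=\sum_id_i\min\{i,2l+2-i\}$ and $d_{l+1}\ge1$. Hence the generating function of stacks is
\[
\sum_{l\ge0}\frac{q^{l+1}}{(1-q)^2\cdots(1-q^l)^2(1-q^{l+1})}=P(q)^2\psi(q),
\quad\text{where}\quad\psi(q)=\sum_{k\ge1}(-1)^{k-1}q^{k(k+1)/2},
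\]
by Auluck's identity (\cite{Au}, \cite[Section 2.5]{Sta}). The number of pairs $(\lambda,\mu)$ of total size $n$ is therefore the coefficient of $q^n$ in $P^r\psi^D$. It equals $\sum_mc_ma(n-m)$, where $\sum c_mq^m=(\psi(q)/(1-q))^D$.

The series $\psi(q)/(1-q)$ has coefficients in $\{0,1\}$, and the value $1$ has density $1/2$. Thus $\sum c_me^{-tm}\sim(2t)^{-D}$. We have $a(n-m)\sim e^{-tm}a(n)$ uniformly for $m\le n^{0.6}$, and the larger $m$ contribute $o(a(n))$. So there are $(2^{-D}+o(1))p_r(n)$ pairs.

The multiplicities $d_i$, together with the conjugate of $\mu$ if $D=1$, turn a pair into an $r$-coloured partition of $n$. If some entry is at least $n/2$, this partition has at least $n/2$ parts. Subtracting $1$ from every part shows that there are at most $n^{O(1)}p_r(\lfloor n/2\rfloor)$ such pairs. The remaining pairs give distinct sequences.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{s3}

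Our main tool is the following part of \cite[Theorem 1.5]{CFP}.

\begin{lemma}\label{cfp}
For $\beta>1$ and $0<\eta<1$ there are $c,d>0$ with the following property. Let $Y\subset[1,m^\beta]$ have $m$ elements, and let $m^\eta\le s\le cm/\log m$. Then there are a generalized arithmetic progression $\mathcal P$ of dimension at most $d$, containing $0$ and all but $c^{-1}s\log m$ elements of $Y$, and a set $Y'\subset Y\cap\mathcal P$ with $|Y'|\le s$, such that $\Sigma(Y')$ contains a translate of the $\lfloor cs\rfloor$-fold sumset of $\mathcal P$.
\end{lemma}

In this section we set $s=\lfloor n^{0.45}\rfloor$ and $M=n^{0.46}$, so that $s/M\le\eps$. The next two lemmas adapt to sequences the preprocessing and the rounding in zonotopes used in \cite{CFP} and by Pham and Zakharov \cite{PZ}. The quotient construction is the usual way to make a progression proper (see \cite{TV}).

\begin{lemma}\label{model}
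Let $S_0$ be a sequence over $X$ with $|S_0|\ll n$ and $|\supp(S_0)|\ge n^{0.49}/2$. Then $S_0$ has disjoint subsequences $T$ and $A$, with $|S_0|-|T|\ll M\log n$ and $|A|\ll s$, for which the following holds. There are a lattice $\Lambda\subset\R^e$ with $e\ll1$, a symmetric convex body $B$ such that $\Lambda\cap B$ spans $\R^e$, a linear surjection $\xi\colon\R^e\to\R^D$ with $\xi(\Lambda)\subset\Z^D$, and $\rho\asymp s$. Every term $x$ of $TA$ has a lift $\tilde x\in\Lambda\cap B$, and:
\begin{enumerate}
\item $\xi$ is injective on $\Lambda\cap\rho B$. For some $z_0\in\Lambda\cap O(s)B$, every element of $\xi(z_0+(\Lambda\cap\rho B))$ is the sum of a nonempty proper subsequence of $A$.
\item $|\Lambda\cap LB|\gg L^en^{0.49}$ for $L\ge1$.
\item Every linear form $f$ on $\R^e$ satisfies $\sum_{x\in T}|f(\tilde x)|\gg M\|f\|$, where $\|f\|=\max_B|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
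For a sequence $U$ over $X$, let $\Phi(U)$ be the number of sums of at most $s$ elements of $\supp(U)$, with repetitions allowed. Starting from $S_0$, we delete at most $2M$ terms whenever this at least halves $\Phi$. After $O(\log n)$ steps the process stops, say at $S_1=x_1\cdot\ldots\cdot x_m$.

Let $\iota\colon\Z^{D+1}\to\Z$ read the coordinates as digits in base $n^{10}$, the last being the leading digit. We apply Lemma \ref{cfp} to $Y=\{\iota(x_k,k)\mid k\in[1,m]\}$, with $\beta=50$ and $\eta=0.4$. Let $\mathcal P$ have nonzero differences $g_1,\ldots,g_d$ and side lengths $w_1,\ldots,w_d\ge1$. Each $g_i$ is a difference of two subset sums, and hence the image of a vector of size $O(n^2)$. Also $sw_i\ll|\Sigma(Y')|\ll n^6$. Since $\iota$ is injective on vectors of size $O(n^8)$, the conclusion of the lemma holds in $\Z^{D+1}$ as well.

We now forget the last coordinate. Let $B_0\subset\R^d$ be the box $|z_i|\le w_i$, and let $\rho_0=cs/3$. We obtain a homomorphism $\xi_0\colon\Z^d\to\Z^D$ such that all but $O(s\log n)$ terms of $S_1$ lift to $\Z^d\cap B_0$. Among them is a subsequence $A'$ of length at most $s$ such that $\Sigma(A')$ contains a translate of $\xi_0(\Z^d\cap\rho_0B_0)$. Let $A$ consist of $A'$ and two further lifted terms, and let $T$ consist of the other lifted terms.

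Put $\rho_k=(4d)^{-k}\rho_0$, and let $V_k$ be the real span of $\ker\xi_0\cap\rho_kB_0$. For some $k\le d$ we have $V_k=V_{k+1}$. Let $\Lambda$ and $B$ be the images of $\Z^d$ and $B_0$ in $\R^d/V_k=\R^e$, and let $\xi$ be the induced map. Since $V_k$ has a basis of integer vectors in $\rho_{k+1}B_0$, every $z\in\Lambda\cap\frac12\rho_kB$ has a preimage in $\Z^d\cap\rho_kB_0$. If $\xi(z)=0$, then this preimage lies in $V_k$, and so $z=0$. This gives (1) with $\rho=\rho_k/4$, where we always use one of the two further terms and never use the other.

Normalize $\Lambda$ to have covolume $1$. As $\Lambda\cap B$ spans $\R^e$, the body $eB$ contains a fundamental domain. Together with van der Corput's theorem this gives $|\Lambda\cap LB|\asymp L^e\vol B$ for $L\ge1$. Now (2) follows from $|\Lambda\cap B|\ge|\supp(T)|$.

Finally, let $f\ne0$, let $\gamma>0$ be a small constant, and suppose that fewer than $M$ terms of $T$ have $|f(\tilde x)|\ge\gamma\|f\|$. Deleting them from $T$ leaves a sequence $U$ with $|S_1|-|U|\le2M$. The sums counted by $\Phi(U)$ lift to the part of $sB$ where $|f|\le\gamma s\|f\|$. Comparing volumes, we get
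\[
\Phi(U)\ll(\gamma+1/s)s^e\vol B\ll\gamma\,|\Lambda\cap\rho B|\le\gamma\,\Phi(S_1).
\]
For small $\gamma$ this contradicts the choice of $S_1$, and (3) follows.
\end{proof}

\medskip
\centerline{\it In the next two lemmas, $S$ is a minimal zero-sum sequence and $S_0\mid S$.}
\medskip

\begin{lemma}\label{round}
Let $T'$ consist of the terms of $T$ and the sums of some disjoint subsequences of $S(TA)^{-1}$, each of these sums having a lift in $\Lambda\cap(\rho/e)B$. Let $\tilde\sigma$ be the sum of the lifts of all terms of $T'$, and let
\[
Z=\Big\{\sum_{x\in T'}\theta_x\tilde x\ \Big|\ \theta_x\in\R,\ |\theta_x|\le\tfrac12\Big\}.
\]
Then $sB\subset O(\eps)Z$. Moreover, there is a constant $C_0$ with the following property. If $z\in\Lambda$ and $-\xi(z)$ is a sum, possibly empty, of terms of $S$ not used in $T'A$, then $z-\tilde\sigma/2\notin(1-C_0\eps)Z$.
\end{lemma}

\begin{proof}
The support function of $Z$ is $\frac12\sum|f(\tilde x)|$, so the first claim follows from Lemma \ref{model}.3. Suppose that the second claim fails for a large $C_0$. Then $z-z_0\in\tilde\sigma/2+Z$, that is, $z-z_0=\sum\theta_x\tilde x$ with $0\le\theta_x\le1$. At a vertex of the polytope of such representations, at most $e$ coefficients are not integers. Hence $z-z_0$ differs from a subsum of the lifts by an element of $\Lambda\cap\rho B$. Lemma \ref{model}.1 now yields a nonempty proper zero-sum subsequence of $S$, a contradiction.
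\end{proof}

\begin{lemma}\label{flat}
If $e=D$ and $|S|-|S_0|\ll n^{0.47}$, then Theorem \ref{structure}(a) holds.
\end{lemma}

\begin{proof}
We identify $\Lambda$ with a subgroup of $\Z^D$, say of index $g$. Let $c=0$ if $D=1$. If $D=2$, let $c$ be a median position of the terms of $T$, so that $\Lambda=\Z v(c)+\Z(0,g)$. In both cases all positions in $T$ are congruent to $c$ modulo $g$, and $g\le n$. Set $\ell=\sum_T|i-c|$.

The sequence $E_0=S(TA)^{-1}$ has its sum in $\Lambda$. It therefore splits into blocks $E_1,E_2,\ldots$, each having at most $g$ terms and its sum in $\Lambda$. We apply Lemma \ref{round} with $T'=T$, where $-z$ is the sum of some of the blocks. Since $\sigma(T)=-\sigma(E_0)-\sigma(A)$, we obtain
\begin{equation}\label{signs}
\tfrac12\sum_{\nu\ge1}\pm\sigma(E_\nu)\notin(1-O(\eps))Z\quad\text{for every choice of signs.}
\end{equation}
If $D=1$, then $Z$ is the real interval of radius $\ell/2$. The signs can be chosen so that the left side has absolute value at most $gn/2$. Thus $\ell\le(1+o(1))gn$.

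If $D=2$, let $(k,y)$ stand for $kv(c)+(0,y)$. As $c$ is a median, every real $\theta$ satisfies $\sum_T|i-c+\theta|\ge\ell$ and $\sum_T|1+\theta(i-c)|\ge|T|/2$. By duality, $Z$ contains $\pm(0,\ell/2)$ and $\pm(|T|/4,0)$. For suitable signs, the point in \eqref{signs} has $|y|\le gn/2$ and $|k|\le|E_0|=o(|T|)$. Again $\ell\le(1+o(1))gn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We apply Lemma \ref{model} with $S_0=S$. Then $s^en^{0.49}\ll|\Sigma(A)|\ll s^Dn$, and so $e\le D+1$. By Lemma \ref{flat} we may suppose that $e=D+1$. Let $\Lambda\cap\ker\xi=\Z w$.

The set $\xi(\Lambda\cap(\rho/2e)B)$ lies in $O(s)Q$ and has $\gg s^{D+1}n^{0.49}$ elements. Its translates by points of $sQ\cap\Z^D$ can be pairwise disjoint only if there are $O(n^{0.06})$ of them. Hence among any $n^{0.07}$ such points, two differ by an element of $\xi(\Lambda\cap(\rho/e)B)$.

Applying this to partial sums, we group all but $n^{0.07}$ terms of $S(TA)^{-1}$ into blocks whose sums lift to $\Lambda\cap(\rho/e)B$. We adjoin these sums to $T$ and obtain $T'$. Let $y$ be the sum of the terms left over. Applying the same observation to the multiples of $y$, we see that $y\in\xi(\rho B)$. Since $\sigma(S)=0$, it follows that
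\[
\tilde\sigma\in hw+O(\eps)Z\quad\text{for some }h\in\R,
\]
and we may choose the sign of $w$ so that $h\ge0$.

Let $\pm\ell w/2$, with $\ell>0$, be the endpoints of $Z\cap\R w$. Lemma \ref{round}, with $z=mw$, gives $|m-h/2|\ge(1-O(\eps))\ell/2$ for all $m\in\Z$. Therefore $\ell\le1+O(\eps)$ and $h\ge(1-O(\eps))\ell$. A supporting hyperplane of $Z$ at $\ell w/2$ yields a linear form $f$ with $f(w)=1$ and $\sum_{T'}|f(\tilde x)|=\ell$. As $f(\tilde\sigma)=h+O(\eps\ell)$, we obtain
\begin{equation}\label{heights}
\sum_{T}|f(\tilde x)|\le1+O(\eps)\quad\text{and}\quad\sum_{T,\ f(\tilde x)<0}|f(\tilde x)|\ll\eps .
\end{equation}

Modulo $1$, the form $f$ induces a character of $\xi(\Lambda)$. We extend it to $\Z^D$, say by $v(i)\mapsto\theta i+\theta'$, where $\theta'=0$ if $D=1$. Dirichlet's theorem gives coprime integers $a$ and $b\in[1,n]$ with $|b\theta-a|\le1/n$. Set $\tau=n(b\theta-a)$ and $\tau'=b\theta'-a'$. Here $a'=0$ if $D=1$, and otherwise $a'\in\Z$ is chosen with $|\tau/2+\tau'|\le1/2$. This defines $\alpha$ and $\varphi$. The form $j=bf-\varphi\circ\xi$ is integral on $\Lambda$ and congruent to $\alpha\circ\xi$ modulo $b$. By \eqref{heights}, all assertions of (b) hold, except possibly the last.

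Suppose then that $|\tau|<3/4$ and $b<n^{0.47}$. Then $|\varphi|\le7/8$ on $X$, so $\sum_T|j|\le8\sum_T|F|\ll b$. Since $j(w)\ne0$ and $\Lambda\cap B$ spans $\R^e$, we have $\|j\|\ge1$. Thus Lemma \ref{model}.3 gives $b\gg M$.

Let $S_0$ now consist of the terms of $T$ of level zero. Then $|S|-|S_0|\ll n^{0.47}$, and $S_0$ lies in the subgroup where $\alpha\equiv0\pmod b$. We apply Lemma \ref{model} to this $S_0$. The new dimension satisfies $s^en^{0.49}\ll s^Dn/b$, and so it equals $D$. By Lemma \ref{flat}, (a) holds.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

We call a family of sequences \emph{negligible} if it has $o(p_r(n))$ members.

\begin{lemma}\label{count}
Let $Y$ be a finite set with nonnegative weights, let $\kappa,h>0$ and $\beta\in\mathbb N_0$. Suppose that, for every $y\ge0$, at most $\kappa y+\beta$ elements have weight at most $y$. Then the number of sequences over $Y$ of length $O(n)$ and total weight at most $h$ is at most
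\[
n^{O(\beta)}\exp\big(\pi\sqrt{2\kappa h/3}\big).
\]
If $\beta=0$ and the sequences have to avoid $G$ given elements of weight at most $y_0$, then the bound may be multiplied by $(1-e^{-\theta y_0})^G$, where $\theta=\pi\sqrt{\kappa/(6h)}$.
\end{lemma}

\begin{proof}
The multiplicities of the $\beta$ lightest elements can be chosen in $n^{O(\beta)}$ ways. The other weights $W_1\le W_2\le\ldots$ satisfy $W_k\ge k/\kappa$. Their multiplicities can thus be chosen in at most $e^{\theta h}\prod_k(1-e^{-\theta W_k})^{-1}\le\exp(\theta h+\pi^2\kappa/6\theta)$ ways. An avoided element drops out of the product.
\end{proof}

\begin{lemma}\label{half}
Let $\alpha$ and $b\ge n^{0.47}$ be as in Theorem \ref{structure}(b). Let $T_0$ be a zero-sum free sequence over $X$ whose terms satisfy $\alpha(x)\equiv0\pmod b$. Then $T_0=RT_1$, where $|\supp(R)|\le n^{0.4}$ and $\sigma(R)\in DQ$, and where some linear form $\varphi'(v(i))=\pm(i-c)/n$ with $c\in[0,n]$ is nonnegative on $T_1$.
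\end{lemma}

\begin{proof}
Among all relations $\sum_{x\in T_0}\theta_xx=0$ with $0\le\theta_x\le1$, choose a vertex which maximizes $\sum\theta_x$. At most $D$ of its coefficients are not integers. Let $R$ consist of the terms with $\theta_x>0$. Then $\sigma(R)\in DQ$. By maximality, $0$ is not in the convex hull of $T_1$, so some linear form is positive on $T_1$. Its sign on $v(i)$ changes at most once, and this gives $\varphi'$.

Let $m=|\supp(R)|$, which we may suppose to be large, and let $k=\lfloor\log_3(m/2)\rfloor$. Any $3^k$ distinct vectors contain $k$ vectors with distinct subset sums, because a maximal such subset spans all of them with coefficients $0,\pm1$. So $R$ contains at least $m/(2k)$ disjoint blocks of this kind. We regard its other terms as blocks of length one, and we order all blocks by the Steinitz lemma.

Consider the subsequences formed by an initial run of blocks and a nonempty part of the next block. Their sums lie in $O(k)Q$. They are distinct, because $R$ is zero-sum free and subsequences ending in different blocks are nested. Hence $m2^k/k\ll k^Dn/b$. This gives $m^{1.6}\ll n^{0.53}$, and so $m\le n^{0.4}$.
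\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The negative of a standard sequence is not standard. By Theorem \ref{standard} and \eqref{pr}, it thus suffices to prove the first assertion.

The sequences with $|\supp(S)|<n^{0.49}$ are negligible. We write every other sequence as $S=TE$ according to Theorem \ref{structure}. There are $\exp(O(n^{0.48}\log n))$ choices for $E$ and for the integer parameters. Note that $2r/3\ge2$ in \eqref{pr}. We distinguish four cases.

\smallskip
\noindent{\bf Case 1.} Alternative (a) holds.

For each $k\ge1$, at most $D$ positions have $|i-c|=gk$. No position occurs with both signs. For $\theta>0$, the number of choices for $T$ is therefore at most
\[
O(n)\,e^{1.1n\theta}\prod_{k\ge1}\Big(\frac{1+e^{-\theta k}}{1-e^{-\theta k}}\Big)^D\ll n\exp\Big(1.1n\theta+\frac{D\pi^2}{4\theta}\Big).
\]
The best $\theta$ gives the exponent $\pi\sqrt{1.1Dn}$. As $1.1D<2r/3$, this case is negligible.

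\smallskip
\noindent{\bf Case 2.} Alternative (b) holds, $b<n^{0.6}$ and $|\tau|\ge3/4$.

We round $\tau$ and $\tau'$ to multiples of $n^{-2}$. This leaves $n^{O(1)}$ choices and changes $\sum|F|$ by $o(1)$. For a fixed sign and level, the possible values of $F$ lie in a progression with difference $|\tau|b/n$, inside an interval of length at most $1$. A change of level translates this interval by an integer. So at most $(2n/|\tau|+2b)y+4$ pairs $(x,j)$ have $0\le F\le by$, and the same holds for $-by\le F\le0$.

We apply Lemma \ref{count} with the weights $|F|/b$ and $\kappa=(8/3+o(1))n$. We take $h=1+o(1)$ for the terms with $F\ge0$, and $h=o(1)$ for the others. As $8/3<r$, this case is negligible.

\smallskip
\noindent{\bf Case 3.} Alternative (b) holds, $n^{0.47}\le b<n^{0.6}$ and $|\tau|<3/4$.

Write $T=T_-T_0T_+$ according to the sign of the level. Since $|\varphi|\le7/8$, we have $\sum_{T_-}|j|\ll\eps b$. Each level carries at most $4n/b$ elements, so Lemma \ref{count} leaves $\exp(o(\sqrt n))$ choices for $T_-$. Furthermore,
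\begin{equation}\label{levels}
\sum_Tj=\sum_TF+\varphi(\sigma(E))=\sum_TF+O(|E|),
\end{equation}
and hence $\sum_{T_+}j\le(1+o(1))b$.

Let $T_0=RT_1$ and $\varphi'$ be as in Lemma \ref{half}. There are $\exp(o(\sqrt n))$ choices for $R$. We have $\sigma(T_1T_+)=-\sigma(ERT_-)\in o(b)Q$. Therefore the numbers $j+\varphi'(x)$, which are nonnegative on $T_1T_+$, have sum at most $(1+o(1))b$. We count $T_1T_+$ as in Case 2, with $\varphi'$ in place of $\varphi$ and $\kappa=(2+o(1))n$. This case is negligible too.

\smallskip
\noindent{\bf Case 4.} Alternative (b) holds and $b\ge n^{0.6}$.

We move the $O(n^{0.3})$ terms with $|j|>n^{0.7}$ from $T$ to $E$, and we set
\[
\Delta=n-b,\qquad H=n^{0.496}\qquad\text{and}\qquad K=10\lfloor n^{0.498}\rfloor .
\]
We proceed in four steps.

\smallskip
\noindent{\it Step 1: Coordinates.}
Each level carries at most $m$ elements of $X$, where $m=\lfloor2n/b\rfloor+1$ if $D=1$ and $m=2\lfloor n/b\rfloor+2$ if $D=2$. In both cases $mb\le rn-D\Delta$. We add dummy elements, which never occur in $T$, so that each level in $[2,2b]$ carries exactly $m$ elements, and we give them the weight $(j-1)/b$. Lemma \ref{count} then applies to the terms of level at least $2$, with $\kappa=mb$, $\beta=0$ and $h=1+O(\eps)$.

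The lemma applies in the same way to the terms of level at most $-2$, with $h=O(\eps)$. The levels $0,\pm1$ carry $O(n^{0.4})$ elements. So apart from the terms of level at least $2$, there are only $\exp(O(n^{0.495}))$ choices. Consequently a family is negligible as soon as Lemma \ref{count} saves a factor $e^{-\Omega(H)}$ against $\exp(\pi\sqrt{2rn/3})$. We may thus suppose that:
\begin{enumerate}
\item[(i)] $\Delta\le H\sqrt n$, and hence $m=r$;
\item[(ii)] $\sum_{T,\,j\ge2}(j-1)\ge0.95b$;
\item[(iii)] at most $H$ levels in $[2,\sqrt n]$ carry a dummy element.
\end{enumerate}
By (ii) and \eqref{levels}, the total level of $T$ lies between $0.94b$ and $1.01b$.

Let $u$ and $i_0$ be the residues of least absolute value with $au\equiv1$ and $ai_0+a'\equiv0\pmod b$. Then $\pm v(i)$ admits the level $j$ if and only if $i\equiv i_0\pm uj\pmod b$. If the level $j$ has no dummy element, then $i_0+uj$ is within $\Delta$ of a multiple of $b$. By (iii), every $d\in[1,\sqrt n/2]$ is a difference of two such levels. So $du$ is within $2\Delta$ of a multiple of $b$, and induction on $d$ gives $|du|\le2\Delta$. It follows that $|u|\le5H$ and $|i_0|\ll H\sqrt n$. Replacing $S$ by $-S$ if necessary, we suppose that $u>0$.

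Set $b_1=i_0+b$, $b_2=i_0$ and $\delta=v(1)-v(0)$. Consider the map
\[
\Z^D\times\Z\to\Z^D,\qquad(k,j)\mapsto\sum_{\nu=1}^Dk_\nu v(b_\nu)+ju\delta .
\]
Its kernel is generated by $w=(k^*,b)$, where $k^*=-u$ if $D=1$ and $k^*=(-u,u)$ if $D=2$. Each pair $(x,j)$ with $j\equiv\alpha(x)\pmod b$ comes from a unique point $(k,j)$, with which we identify it. In the $\ell^1$-norm,
\begin{equation}\label{k}
\|k\|\ll L+u|j|/b\qquad\text{if }x\in LQ .
\end{equation}

We call a term \emph{low} if $|j|\le n^{0.502}$, and \emph{high} otherwise. For a low term we have $uj=o(n)$. So either $k=\pm e_\nu$ is a signed unit vector and the term is $\pm v(b_\nu\pm uj)$, or else $D=1$, $k=0$ and the term is $uj$. The low terms with $k=\pm e_\nu$ form the $\nu$th \emph{cluster}. If $D=1$, the low terms with $k=0$ form the second cluster.

We may further suppose that, for each $k=\pm e_\nu$, at least $0.9K$ of the points $(k,j)$ with $j\in[1,K]$ occur in $T$. Otherwise $T$ avoids one of $O(2^K)$ sets of $K/10-1$ elements of weight at most $K/b$, and Lemma \ref{count} saves $e^{-\Omega(K\log n)}$. For each such $k$ we select exactly $0.9K$ of these points, once each. They form the \emph{core} of $T$. Its $k$-coordinates add up to zero, and its total level is $o(b)$.

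\smallskip
\noindent{\it Step 2: The total level.} We prove three assertions.

\begin{enumerate}
\item[{\bf A1.}] If $(\|k\|+1)K\le J\le K^2/200$, then $(k,J)$ is a sum of terms of the core, even if any $K/100$ of them are excluded.
\item[{\bf A2.}] If $\|k\|\ll H$ and $K^2/1000\le J\le0.9b$, then $(k,J)$ is a sum of terms of $T$.
\item[{\bf A3.}] For some constant $C$, the terms of $E$ can be given levels such that all terms of $S$ have level greater than $-CK$ and the points $(k,j)$ add up to $w$.
\end{enumerate}

For {\bf A1}, first use $\|k\|$ terms to obtain the coordinate $k$. The remaining level is a sum of at most $K/100$ integers $J'\in[K/2,K]$. For each of them the core contains at least $K/4$ disjoint pairs $(e_1,j),(-e_1,J'-j)$. At most $K/25$ terms are ever used or excluded, so we can choose the pairs greedily.

For {\bf A2}, note that by \eqref{k} the terms of $T$ outside the core, and also their sum, have $k$-coordinate $O(H)$. By the Steinitz lemma we can order them so that the same holds for all partial sums. The levels of the partial sums move from $0$ to at least $0.93b$ in steps of size at most $n^{0.7}$. One of them thus falls short of $J$ by an amount in $[K^2/1000,K^2/200]$, and {\bf A1} supplies the difference.

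The sums in {\bf A1} and {\bf A2} do not exhaust $T$, and all zero-sum subsequences built from them below are proper. Let $C$ be large. By \eqref{k} and $uK=o(b)$, a term with level in $[-K^2/200,-CK]$ would be cancelled by {\bf A1}. A term of $E$ with level in $[-0.9b,-K^2/200]$ would be cancelled by {\bf A2}. So all terms of $T$ have level greater than $-CK$, and each term of $E$ admits a level $j$ with $-CK<j\le0.1b$.

If these levels added up to more than $0.1b$, then some subsequence of $E$ would have level in $[0.1b,0.2b]$. After subtracting $w$, it would be cancelled by {\bf A2}, in view of \eqref{k}. As $K|E|=o(b)$, the total level of $S$ is therefore strictly between $0$ and $2b$. The sum of all points is a multiple of $w$, and {\bf A3} follows.

\smallskip
\noindent{\it Step 3: Sorting the clusters.}
Let $\nu\in[1,D]$. As long as the leftmost positive term of the $\nu$th cluster lies to the left of its rightmost negative term, we remove this pair. Let $R_\nu$ consist of the removed terms. Let $c_\nu$ be the largest position of a removed positive term or of a remaining negative term. The remaining positive terms have positions at least $c_\nu$, and the remaining negative terms have positions at most $c_\nu$. For $R_\nu$ these inequalities are reversed. By {\bf A3} and the existence of the core, $|c_\nu-b_\nu|\ll uK$. If $D=1$, we let $c_2=0$, and $R_2$ consists of the negative terms of the second cluster.

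For $\nu\in\{1,2\}$, set $J_\nu=\sum_{R_\nu}|i-c_\nu|/u$. Then $R_\nu$ has sum $(0,-J_\nu)$. We claim that $J_\nu\le K$. Each removed pair, and each term of $R_2$ if $D=1$, contributes at most $2CK$. If $J_\nu>K$, then some of them together contribute an amount in $[K,(2C+1)K]$. They occupy $O(\sqrt K)$ positions, so {\bf A1} cancels them with other terms, a contradiction.

We now measure levels from the points $c_\nu$ and set
\[
j'=j-\sum_{\nu=1}^Dk_\nu(c_\nu-b_\nu)/u .
\]
Let $y_1=n-c_1$ and $y_2=c_2$. By {\bf A3}, the new levels add up to $c_1-c_2=n-y_1-y_2$. By \eqref{k}, high terms have $j'\ge n^{0.502}/2$. The terms of the $\nu$th cluster outside $R_\nu$ have $j'=|i-c_\nu|/u$.

Sorted by cluster and sign, the positive levels of the low terms form $r$ partitions. The partition given by the positive terms of the first cluster has parts at most $y_1/u$. If $D=2$, the one given by the negative terms of the second cluster has parts at most $y_2/u$. Each of the two clusters has one partition on which we impose no restriction.

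The sequence $S$ is determined by $u,y_1,y_2,R_1,R_2$, the $r$ partitions, and the high terms with their new levels. Indeed, the terms at the position $c_\nu$ all have the same sign, and their number is fixed by the condition that the $k$-coordinates add up to $k^*$.

\smallskip
\noindent{\it Step 4: The count.}
Let $q=e^{-t}$, and fix $u,y_1,y_2,R_1,R_2$. The partitions and the high terms have total size $n-y_1-y_2+J_1+J_2$. The generating function of the high terms has the value $1+o(1)$ at $q$, because there are $n^{O(1)}$ possible terms and each has $q^{j'}\le e^{-\Omega(n^{0.002})}$.

We choose one unrestricted partition last, so that its size is prescribed, and we bound all other choices by their generating functions at $q$. By \eqref{local}, the number of sequences is
\begin{equation}\label{bound}
\ll p_r(n)\,q^{-J_1-J_2}\prod_{\nu=1}^D\omega(y_\nu),\qquad\text{where}\quad\omega(y)=q^y\prod_{j>y/u}(1-q^j).
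\end{equation}
Euler's identity gives
\[
\sum_{y\ge0}\omega(y)\le u\sum_{l\ge0}q^{ul}\prod_{j>l}(1-q^j)=u\prod_{1\le j<u}(1-q^j)\le u!\,t^{u-1}.
\]
Since $u\le5H$ and $Ht=o(1)$, the sum of $\prod\omega(y_\nu)$ over all $u$ and $y_\nu$ is $O(1)$. The part with $u\ge2$ is $O(t)$.

Suppose first that $J=\max\{J_1,J_2\}\ge1$, say $J=J_\nu$. For given $u,y_1,y_2$ and $J$, there are $e^{O(J)}$ choices for $R_1$ and $R_2$. If $\nu\le D$ and $y_\nu<uK$, then $\omega(y_\nu)\le e^{-\Omega(\sqrt n)}$. Since $J\le K=o(\sqrt n)$, these sequences are negligible.

Otherwise all parts up to $J$ are permitted in the $\nu$th cluster. We exhibit at least $J/2$ disjoint sets, each consisting of one or two such parts, none of which can occur in full.
\begin{itemize}
\item If $J=1$, take the negative of the term of $R_\nu$ with $j'=-1$.
\item If $J\ge2$ and $\nu\le D$, take a positive term of level $j'$ and a negative term of level $J-j'$, for each $j'\in[1,J-1]$. Together they would cancel $R_\nu$.
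\item If $J\ge2$, $D=1$ and $\nu=2$, take $\{J\}$ and the sets $\{j',J-j'\}$ with $1\le j'<J/2$.
\end{itemize}
Each of these sets multiplies the generating function by at most $1-q^J\le tK$. We choose last the unrestricted partition of the other cluster. Then \eqref{bound} gains the factor $(tK)^{J/2}$. As $tK=o(1)$, we have $\sum_{J\ge1}e^{O(J)}(tK)^{J/2}=o(1)$, so these sequences are negligible as well.

Now suppose that $J_1=J_2=0$. The sequences with $u\ge2$ are negligible by \eqref{bound}. So are those with a high term, since for them the factor $1+o(1)$ is replaced by $o(1)$.

In every remaining sequence we have $u=1$, and all terms are low. The first cluster lies within $o(n)$ of $n$, its negative terms lie to the left of its positive terms, and by {\bf A3} they outnumber them by one. So it equals $S'(\lambda)$ for a stack $\lambda$. In the same way the second cluster equals $S''(\mu)$. Finally, $\sigma(S)=0$ gives $|\lambda|+|\mu|=n$. Hence $S$ is standard.
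\end{proof}

\section{A Conjecture and Open Problems}\label{s5}

Our proof gives only a very slow rate of convergence. In Step 4, however, the bounds for $u=2$ and for $J=1$ are of relative order $n^{-1/2}$, and we expect that nothing larger occurs.

\begin{conj}
We have $\mathsf G_D(n)=\big(2^{-D}+O(n^{-1/2})\big)\,p_{D+2}(n)$ for $D\in\{1,2\}$.
\end{conj}

\noindent{\bf Open Problem 1.} {\sl Find an asymptotic formula for the size of the Graver basis of a rational normal scroll of fixed dimension.}

\smallskip
\noindent{\bf Open Problem 2.} {\sl For fixed $d\ge2$, find an asymptotic formula for the number of minimal zero-sum sequences over $[-n,n]^d$.}

\begin{thebibliography}{99}

\bibitem{An} G.E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{Au} F.C. Auluck, \emph{On some new types of partitions associated with generalized Ferrers graphs}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 679--686.

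\bibitem{BHP} T. Bogart, R. Hemmecke, and S. Petrovi\'c, \emph{Equality of Graver bases and universal Gr\"obner bases of colored partition identities}, arXiv:1004.0840.

\bibitem{CFP} D. Conlon, J. Fox, and H.T. Pham, \emph{Homogeneous structures in subset sums and non-averaging sets}, arXiv:2311.01416.

\bibitem{DGS} P. Diaconis, R.L. Graham, and B. Sturmfels, \emph{Primitive partition identities}, Combinatorics, Paul Erd\H os is Eighty, Vol. 2, Bolyai Soc. Math. Stud. 2, 1996, pp. 173--192.

\bibitem{DEN} J. Dixmier, P. Erd\H os, and J.-L. Nicolas, \emph{Sur le nombre d'invariants fondamentaux des formes binaires}, C. R. Acad. Sci. Paris S\'er. I \textbf{305} (1987), 319--322.

\bibitem{GS} V.S. Grinberg and S.V. Sevast'yanov, \emph{Value of the Steinitz constant}, Funct. Anal. Appl. \textbf{14} (1980), 125--126.

\bibitem{HKW} U.-U. Haus, M. K\"oppe, and R. Weismantel, \emph{A primal all-integer algorithm based on irreducible solutions}, Math. Program. \textbf{96} (2003), 205--246.

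\bibitem{La} J.-L. Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire}, C. R. Acad. Sci. Paris S\'er. I \textbf{305} (1987), 39--40.

\bibitem{NV} H.H. Nguyen and V.H. Vu, \emph{Classification theorems for sumsets modulo a prime}, J. Combin. Theory Ser. A \textbf{116} (2009), 936--959.

\bibitem{Pe} S. Petrovi\'c, \emph{On the universal Gr\"obner bases of varieties of minimal degree}, arXiv:0711.2714.

\bibitem{PZ} H.T. Pham and D. Zakharov, \emph{Sharp bound for the Erd\H os--Straus non-averaging set problem}, arXiv:2410.14624.

\bibitem{Sta} R.P. Stanley, \emph{Enumerative Combinatorics}, Vol. 1, 2nd ed., Cambridge University Press, 2012.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, Amer. Math. Soc., 1996.

\bibitem{TV} T. Tao and V.H. Vu, \emph{John-type theorems for generalized arithmetic progressions and iterated sumsets}, Adv. Math. \textbf{219} (2008), 428--449.

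\bibitem{WY} G. Wang and W. Yang, \emph{Sharp enumeration and growth of admissible sets of integers}, arXiv:2610.34372.

\end{thebibliography}

\end{document}
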